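\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{reduction}[thm]{Reduction}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\paru}{Parusi\'nski}

\begin{document}
\title[Sharp bounds in \paru's Lemma]{Sharp bounds in \paru's ``Key Lemma''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\paru's ``Key Lemma'' provides homogeneous symmetric polynomials
$W_1,\dots,W_N\in\bbZ[x_1,\dots,x_n]$ and a constant $M$ with
\[ |dx_i/x_i|\le M\max_{j}|dW_j/W_j| \]
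on the tangent bundle of $\bbC^n$. We find the best value of each of the
three parameters in this statement. For $n\ge2$, the least possible
maximal degree is $n(n-1)$, and it is attained by explicit polynomials.
The least possible $N$ is $2n-1$, and it is attained in degree $n^{O(1)}$.
If each $dW_j/W_j$ is divided by $\deg W_j$, the least possible $M$ is
$2n-1$.
\end{abstract}

\maketitle

\section{Introduction}

The construction of Lipschitz stratifications of semianalytic sets
in~\cite{P} depends on an inequality known as the ``Key Lemma''.
We recall it in the form given by Reichstein and Youssin.

\begin{thm}[{\cite[pp.~202--203]{P}, \cite[Theorem~1.1]{RY}}]\label{thm.old}
For each $n$, one can find homogeneous symmetric polynomials
$W_1,\dots,W_N\in\bbZ[x_1,\dots,x_n]$ and $M>0$ so that
\begin{equation}\label{e.key}
\Bigl|\frac{dx_i}{x_i}(p,v)\Bigr|\le
M\max_{j=1,\dots,N}\Bigl|\frac{dW_j}{W_j}(p,v)\Bigr|\qquad(i=1,\dots,n)
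\end{equation}
at every $(p,v)\in T\bbC^n$ where the two sides make sense.
\end{thm}

\paru's proof is difficult, and the proof in~\cite{RY} goes through
equivariant resolution of singularities. Neither statement bounds $N$,
$M$ or the degrees, and we know of no later work that does. In this paper
we determine the optimal value of each.

Call a finite family of nonconstant homogeneous symmetric polynomials
$W_j\in\bbC[x_1,\dots,x_n]$ a \emph{key system} if \eqref{e.key} holds for
some $M$. Raising the $W_j$ to a high power makes $M$ as small as we
please. We therefore define the \emph{normalized constant} of a key system
to be the least $M$ for which \eqref{e.key} holds with $dW_j/W_j$ replaced
by $(\deg W_j)^{-1}dW_j/W_j$.

Let $e_k$ be the $k$th elementary symmetric polynomial, let
$P(t)=\prod_k(t-x_k)$, and put
\begin{equation}\label{e.R}
R(s_1,\dots,s_n)=\prod_{i=1}^n\Bigl(\sum_{a=1}^n\frac{P^{(a)}(x_i)}{a!}\,s_a\Bigr)
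=\sum_{|\alpha|=n}R_\alpha s^\alpha .
\end{equation}

\begin{thm}\label{thm.main}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Every key system has a member of degree at least $n(n-1)$.
The polynomials $e_1,\dots,e_n$ and the nonconstant $R_\alpha$ have integer
coefficients and degrees at most $n(n-1)$, and they satisfy \eqref{e.key}
with $M=(2n)^{n(n+1)}$.
\item[(b)] Every key system has at least $2n-1$ members. There is a key
system over $\bbZ$ with exactly $2n-1$ members, all of degree at most
$n^{C}$, where $C$ is an absolute constant.
\item[(c)] The normalized constant of every key system is at least $2n-1$.
The value $2n-1$ is attained by a key system over $\bbZ$ of degrees at
most $2n(n-1)$, and by one over $\bbZ[\sqrt{-1}]$ of degrees at most
$n(n-1)$.
\end{itemize}
\end{thm}

We do not use Theorem~\ref{thm.old} or resolution of singularities.
The polynomials in (a) also control the forms $d(x_i-x_j)/(x_i-x_j)$;
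see Theorem~\ref{thm.explicit}. They give an explicit version of the
result of~\cite{RY} for an arbitrary finite group; see
Remark~\ref{rem.G}.

We remark that, by (c), the best degree and the best constant can be had
together over $\bbZ[\sqrt{-1}]$. For $n=2$ a single system over $\bbZ$ is
optimal in all three respects (Remark~\ref{rem.two}). For general $n$ we
have not decided whether $2n-1$ polynomials of degree at most $n(n-1)$
suffice; with that many polynomials we obtain only the degree bound
in (b). Nor have we decided whether the best $N$ and the best normalized
constant are compatible.

Several ideas are borrowed. The lower bound in (b) adapts to tori an
argument used by Debarre~\cite[\S1.1]{D} for subvarieties of abelian
varieties; Lemma~\ref{lem.rat} is a standard fact, familiar from the work
of Ax~\cite{Ax}. The upper bound in (b) uses a test set in the spirit of
Heintz and Schnorr~\cite{HS}, and a Noether normalization with small
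coefficients. The usual effective forms of Noether normalization (see,
e.g., \cite[\S4.1.2]{KPS}) give coefficients polynomial in the degree of
the variety, which here would be exponential in $n$. To do better we adapt
the method of Kahn, Koml\'os and Szemer\'edi~\cite{KKS} for bounding the
probability that a random matrix is singular.

\section{Preliminaries}

\subsection*{Notational conventions}
Throughout, $n\ge2$, $e_0=1$, and varieties are complex. When a point
$(p,v)\in T\bbC^n$ is understood, we write $f$ for $f(p)$ and $\dot f$ for
$df(p,v)$. If $f$ involves auxiliary variables, the dot acts only on its
coefficients. By continuity, it is enough to check \eqref{e.key} on a dense
Zariski open set. A subspace of $\bbC^r$ is \emph{rational} if it is
spanned by vectors in $\bbQ^r$.

\subsection*{Products of linear forms}
Let $F(s)=\prod_j(\sum_ac_{ja}s_a)$, where the $c_{ja}$ are polynomials in
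$x_1,\dots,x_n$. If every coefficient $F_\alpha$ of $F$ satisfies
$|\dot F_\alpha|\le\kappa|F_\alpha|$, then the triangle inequality gives
\begin{equation}\label{e.prod}
|\dot F(s)|\le\kappa\prod_j\sum_a|c_{ja}s_a| .
\end{equation}
By Jensen's formula, the geometric mean of $\prod_k|s-r_k|$ over the circle
$|s|=\rho$ is $\prod_k\max(\rho,|r_k|)$. It follows that the geometric mean
of $|\sum_ab_as_a|$ over a torus $|s_a|=\rho_a$ is at least
$\max_a|b_a|\rho_a$.

\subsection*{Two facts from algebraic geometry}
We use B\'ezout's inequality in the following form; see~\cite{H}. Let
$Y\subset\bbC^r$ be closed and irreducible, and let $g$ be a polynomial of
degree at most $D$ which is not identically zero on $Y$. Then the
components of $Y\cap\{g=0\}$ have dimension $\dim Y-1$, and their degrees
add up to at most $D\deg Y$. Consequently, $k$ polynomials of degree at
most $D\ge1$ cut out on $Y$ a set with at most $D^k\deg Y$ components.

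\begin{lem}\label{lem.rat}
Let $g_1,\dots,g_r$ be nonzero rational functions on an irreducible
variety $Z$. Then $\{\xi\in\bbC^r\mid\sum_k\xi_k\,dg_k/g_k=0\}$ is a
rational subspace.
\end{lem}

\begin{proof}
We may assume that $Z$ is normal and projective. Taking residues, we see
that each $\xi$ in this subspace satisfies
$\sum_k\xi_k\operatorname{ord}_E(g_k)=0$ for all prime divisors $E$.
Conversely, the solution space of these equations is spanned by integer
vectors. For an integer solution $\xi$, the function $\prod g_k^{\xi_k}$
has no zeros or poles, so it is constant.
\end{proof}

\section{A key system of least degree}

Write
\[ Q_i(s)=P(x_i+s)=\sum_{a=1}^nc_{ia}s^a . \]
Then $c_{ia}=P^{(a)}(x_i)/a!$ is the elementary symmetric polynomial of
degree $n-a$ in the differences $x_i-x_k$, $k\ne i$. In particular
$c_{in}=1$. A permutation of the variables acts on the $c_{ia}$ through the
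index $i$. Hence the coefficient $R_\alpha$ in \eqref{e.R} is a homogeneous
symmetric polynomial over $\bbZ$ which, if nonzero, has degree
$\sum_a\alpha_a(n-a)\le n(n-1)$.

\begin{thm}\label{thm.explicit}
Let $M_0=(2n)^{n(n+1)}$. Suppose that the coordinates of $p$ are distinct
and nonzero, and that $|\dot R_\alpha|\le\kappa|R_\alpha|$ and
$|\dot e_k|\le\kappa|e_k|$ at $(p,v)$ for all $\alpha$ and $k$. Then
\[ |\dot x_i|\le M_0\kappa|x_i|\quad\text{and}\quad
|\dot x_i-\dot x_j|\le M_0\kappa|x_i-x_j|\qquad\text{for all $i,j$.} \]
\end{thm}

\begin{reduction}
\emph{Theorem~\ref{thm.explicit} implies Theorem~\ref{thm.main}(a).}

\smallskip
Only the lower bound needs comment. Suppose that no member of a key system
is divisible by $x_1-x_2$. Choose $p$ with $x_1=x_2\ne0$ at which no $W_j$
vanishes, and take $v=(1,-1,0,\dots,0)$. By symmetry all $\dot W_j$ vanish,
contradicting \eqref{e.key}. So some $W_j$ is divisible by $x_1-x_2$, and
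hence by $\prod_{i<k}(x_i-x_k)$. The quotient is alternating, so it is
divisible by the same product. Thus $\deg W_j\ge n(n-1)$.\qed
\end{reduction}

\subsection*{Separating the roots}
Let $p$ have distinct coordinates. Denote by $\gamma_{ia}$ the product of
the $n-a$ largest of the numbers $|x_i-x_k|$, $k\ne i$. For $\rho>0$ put
$\mu_i(\rho)=\prod_{k=1}^n\max(\rho,|x_i-x_k|)$. Then
\begin{equation}\label{e.basic}
|c_{ia}|\le\binom{n-1}{a-1}\gamma_{ia},\qquad
\gamma_{ia}\rho^a\le\mu_i(\rho),\qquad
\max_{|s|=\rho}|Q_i(s)|\ge\mu_i(\rho),
\end{equation}
the last by Jensen's formula. The next lemma says that the Taylor
coefficients of $P$ distinguish two roots by a definite margin, however
close the roots are.

\begin{lem}\label{lem.sep}
For $j\ne i$, the number
$\delta_{ij}=\max_{a<n}|c_{ja}-c_{ia}|/\gamma_{ia}$ is at least
$n^{-(n+1)}$.
\end{lem}

\begin{proof}
Put $h=x_j-x_i$, $\mu=\mu_i(|h|)$ and $q(s)=Q_i(hs)$. Let $\nabla$ be the
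forward difference operator. Then
\[ \nabla q(s)=Q_j(hs)-Q_i(hs)=\sum_{a=1}^{n-1}(c_{ja}-c_{ia})h^as^a , \]
and by \eqref{e.basic} the coefficients on the right have modulus at most
$\delta_{ij}\mu$. The value of $\nabla^{k-1}s^a$ at $0$ is the number of
surjections from an $a$-set to a $(k-1)$-set, which is at most $n^{n-1}$
for $a<n$ and $k\le n$. So $|\nabla^kq(0)|\le n^n\delta_{ij}\mu$ for
$1\le k\le n$. Since $q(0)=0$, Newton's formula reads
$q(s)=\sum_{k=1}^n\nabla^kq(0)\binom sk$. For $|s|=1$ we have
$|\binom sk|\le1$. Thus
$\mu\le\max_{|s|=1}|q(s)|\le n^{n+1}\delta_{ij}\mu$.
\end{proof}

\begin{lem}\label{lem.cdot}
Under the assumptions of Theorem~\ref{thm.explicit},
$|\dot c_{ia}|\le M_1\kappa\gamma_{ia}$, where $M_1=2^n(2n)^{n^2-1}$.
\end{lem}

\begin{proof}
Fix $i$. Let $(s_1,\dots,s_{n-1})$ range over the torus
$|s_a|=1/\gamma_{ia}$, and put $s_n=-\sum_{a<n}c_{ia}s_a$. The $i$th factor
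of $R$ then vanishes, so
\[ \dot R(s)=\Bigl(\sum_{a<n}\dot c_{ia}s_a\Bigr)
\prod_{j\ne i}\Bigl(\sum_{a<n}(c_{ja}-c_{ia})s_a\Bigr). \]
The geometric mean of $|\dot R|$ over the torus is therefore at least
$\beta\prod_{j\ne i}\delta_{ij}$, where
$\beta=\max_{a<n}|\dot c_{ia}|/\gamma_{ia}$.

On the other hand, $|s_n|\le\sum_{a<n}|c_{ia}s_a|\le2^{n-1}$ by
\eqref{e.basic}. Hence $\sum_{a\le n}|c_{ja}s_a|\le n\delta_{ij}+2^n$ for
every $j$, where $\delta_{ii}=0$. By \eqref{e.prod} and
Lemma~\ref{lem.sep},
\[ \beta\le2^n\kappa\prod_{j\ne i}(n+2^n/\delta_{ij})
\le2^n\kappa\,(2n)^{(n+1)(n-1)} . \qedhere \]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm.explicit}}
Differentiating $Q_i(s)=P(x_i+s)$ gives
\begin{equation}\label{e.Qdot}
\dot Q_i(z-x_i)=\dot P(z)+\dot x_iP'(z).
\end{equation}
By Lemma~\ref{lem.cdot} and \eqref{e.basic},
$|\dot Q_i(s)|\le nM_1\kappa\mu_i(\rho)$ for $|s|\le\rho$. Since
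$P(x_i)=0$, the last inequality in \eqref{e.basic} shows that for each
$\rho>0$ there is a $z$ with
\[ |z-x_i|\le\rho\quad\text{and}\quad|P'(z)|\ge\mu_i(\rho)/\rho . \]

First take $\rho=|x_i-x_j|$, with $j\ne i$. Then $|z-x_j|\le2\rho$ and
$\mu_j(2\rho)\le2^n\mu_i(\rho)$. Subtracting the identities \eqref{e.Qdot}
for $i$ and $j$, we obtain
\[ |\dot x_i-\dot x_j|\le(1+2^n)nM_1\kappa\rho\le M_0\kappa\rho . \]
Next take $\rho=|x_i|$. By \eqref{e.prod},
\[ |\dot P(z)|\le\kappa\prod_k(|z|+|x_k|)
\le\kappa\prod_k(3\rho+|x_k-x_i|)\le4^n\kappa\mu_i(\rho). \]
Now \eqref{e.Qdot} gives
$|\dot x_i|\le(nM_1+4^n)\kappa\rho\le M_0\kappa\rho$.\qed

\begin{remark}\label{rem.G}
Let a finite group act on an irreducible variety $X$, and let $f$ be a
rational function on $X$ with $n\ge2$ distinct conjugates. Substitute these
conjugates into the $e_k$ and the $R_\alpha$, and let $\beta_j$ be the
resulting nonzero invariants. Theorem~\ref{thm.explicit}, applied at
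general points of $X$, gives $|df/f|\le M_0\max_j|d\beta_j/\beta_j|$. This
is \cite[Proposition~3.1]{RY} with explicit invariants, and with a constant
that depends only on $n$.
\end{remark}

\section{The cone of logarithmic differentials}

Let $W_1,\dots,W_N$ be a key system, and let $U\subset\bbC^n$ be the set
where no $W_j$ and no $x_i$ vanishes. The \emph{cone} of the system is the
Zariski closure $\Theta\subset\bbC^N$ of the image of the map
\[ TU\longrightarrow\bbC^N,\qquad
(p,v)\longmapsto(\dot W_1/W_1,\dots,\dot W_N/W_N). \]
It is irreducible and stable under scalar multiplication. The following
proposition contains the lower bound in Theorem~\ref{thm.main}(b).

\begin{prop}\label{prop.dim}
The cone of any key system has dimension $2n-1$. In particular,
$N\ge2n-1$.
\end{prop}

\begin{proof}
The map above takes the same value at $(p,v)$ and $(tp,tv)$, so
$\dim\Theta\le2n-1$.

Let $f_1,\dots,f_{N+n}$ be the list $W_1,\dots,W_N,x_1,\dots,x_n$. Define
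$\tau\colon TU\to\bbC^{N+n}$ by $\tau=(\dot f_k/f_k)_k$, and let $\Sigma$ be
the Zariski closure of its image. This is also the closure in the metric
topology, so
\begin{equation}\label{e.cone}
|\theta_{N+i}|\le M\max_{j\le N}|\theta_j|\qquad\text{for all $\theta\in\Sigma$.}
\end{equation}
The fibers of the projection $\Sigma\to\Theta$ are thus bounded, and hence
finite. It remains to show that $\dim\Sigma\ge2n-1$.

For a smooth point $\theta\in\Sigma$, let $N_\theta$ be the space of linear
forms vanishing on $T_\theta\Sigma$. Let $L$ be the smallest rational space
of linear forms that contains every $N_\theta$. We claim that
\begin{equation}\label{e.inL}
\text{the forms $\theta_{N+i}-\theta_{N+j}$ belong to $L$.}
\end{equation}
Indeed, a constant vector field $y\in L^\perp$ is tangent to $\Sigma$ at
all smooth points, so translation by $y$ preserves $\Sigma$. As
$0\in\Sigma$, we get $L^\perp\subset\Sigma$. The group $S_n$, permuting the
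last $n$ coordinates, preserves $\Sigma$ and therefore $L^\perp$. For
$y\in L^\perp$ and $\sigma\in S_n$, the vector $y-\sigma y$ lies in
$\Sigma$ and its first $N$ coordinates vanish. By \eqref{e.cone} it is
zero. This proves \eqref{e.inL}.

For each rational subspace $L'\subsetneq L$, the condition
$N_\theta\subset L'$ defines a proper closed subset of the smooth locus of
$\Sigma$. There are only countably many $L'$. So we can choose a smooth
point $\theta$ in the image of $\tau$ such that every rational space
containing $N_\theta$ contains $L$. Let $Z$ be an irreducible component of
$\tau^{-1}(\theta)$. Then $\dim Z\ge2n-\dim\Sigma$.

If $(p,v)\in Z$ and $w\in T_pU$, then the line
$\theta+t\tau(p,w)=\tau(p,v+tw)$ lies in $\Sigma$. Hence
$\tau(p,w)\in T_\theta\Sigma$. In other words, for $\xi\in N_\theta$ the
form $\sum\xi_k\,df_k/f_k$ on $U$ vanishes at $p$. Its pullback to $Z$ is
therefore zero. By Lemma~\ref{lem.rat} and the choice of $\theta$, the same
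is true for all $\xi\in L$. By \eqref{e.inL}, all the ratios $x_i/x_j$ are
constant on $Z$, so the image of $Z$ in $U$ lies in a line. The projection
$Z\to U$ is injective, since $\dot x_i=\theta_{N+i}x_i$ on $Z$. Thus
$\dim Z\le1$ and $\dim\Sigma\ge2n-1$.
\end{proof}

\section{Key systems with $2n-1$ members}

A general linear projection of the cone turns any key system into one with
$2n-1$ members, as in Reduction~\ref{red.b} below. To keep the degrees
polynomial in $n$ we need two further results. All implied constants in
this section are absolute.

\begin{prop}\label{prop.small}
There is a key system over $\bbZ$ with $O(n^4\log n)$ members, of degrees
at most $4n^4$.
\end{prop}

\begin{prop}\label{prop.noether}
Let $\Theta\subset\bbC^K$ be a Zariski closed cone of pure dimension
$d\ge1$ and degree at most $\Delta$. Then there are $d$ linear forms with
integer coefficients of size $O(d^5K^3\Delta^{4/d})$ which have no common
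zero on $\Theta\setminus\{0\}$.
\end{prop}

\begin{reduction}\label{red.b}
\emph{These propositions imply the existence statement in
Theorem~\ref{thm.main}(b).}

\smallskip
Let $V_1,\dots,V_K$ be the system of Proposition~\ref{prop.small}, let
$\Theta$ be its cone, and put $D=4n^4$. By Proposition~\ref{prop.dim}, a
general affine subspace of codimension $2n-1$ meets $\Theta$ in
$\deg\Theta$ points, all in the image of $TU$. Its preimage in $TU$ has at
least $\deg\Theta$ components. After clearing denominators, this preimage
is defined by $2n-1$ equations of degree at most $KD$. So
$\deg\Theta\le(KD)^{2n-1}$.

The form $m_0=\theta_1+\dots+\theta_K$ does not vanish on $\Theta$, which
contains $(\deg V_k)_k$ by Euler's formula. Apply
Proposition~\ref{prop.noether} to $\Theta\cap\ker m_0$, with $d=2n-2$. We
obtain forms $m_1,\dots,m_d$ whose coefficients are bounded by an integer
$B=O(n^5K^3(KD)^6)$. The $2n-1$ forms $m_0$ and $m_j+(B+1)m_0$ have
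positive coefficients and no common zero on $\Theta\setminus\{0\}$. By
compactness, the maximum of their moduli is at least a positive constant
times $\max_k|\theta_k|$ on $\Theta$. To each of these forms
$\sum b_k\theta_k$ attach the polynomial $W=\prod V_k^{b_k}$, so that
$\dot W/W=\sum b_k\dot V_k/V_k$. These polynomials form a key system, and
their degrees are at most $(2B+1)KD=n^{O(1)}$.\qed
\end{reduction}

\subsection*{A test set of monomials}
Let $\cB=\{0,\dots,4n-1\}^n$. Let $\cU\subset\bbC^{2n^2}$ be the open set
of tuples $(\xi,u)$ in which $\xi_1,\dots,\xi_n\in(\bbC^*)^n$ are distinct
and $u_1,\dots,u_n\in\bbC^n$ are not all zero. For $\chi\in\bbZ_{\ge0}^n$
put
\[ f_\chi(\xi,u)=\sum_{j=1}^n\xi_j^\chi\,\langle\chi,u_j\rangle . \]

\begin{lem}\label{lem.test}
There is a set $\cM\subset\cB$ of size $O(n^3\log n)$ such that the
$f_\chi$, $\chi\in\cM$, have no common zero on $\cU$.
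\end{lem}

\begin{proof}
Fix $(\xi,u)\in\cU$. We first show that $f_\chi(\xi,u)\ne0$ for at least a
fraction $1/(4n)$ of all $\chi\in\cB$. On $\bbC[z_1,\dots,z_n]$ consider
the functionals
\[ \Lambda_j(g)=\sum_au_{ja}\xi_{ja}\frac{\partial g}{\partial z_a}(\xi_j),
\qquad\Lambda=\sum_j\Lambda_j . \]
Then $\Lambda(z^\chi)=f_\chi(\xi,u)$, and $\Lambda\ne0$ because $1$-jets at
distinct points can be prescribed freely. The conditions
$g(\xi_j)=\Lambda_j(g)=0$, $j=1,\dots,n$, define an ideal $I$ of
codimension at most $2n$. It lies in $\ker\Lambda$, and each $z_a$ is
invertible modulo $I$.

Let $S$ be the set of exponents of the standard monomials of $I$ for some
monomial order. For every $\chi$, the monomials $z^{\chi+s}$, $s\in S$,
form a basis modulo $I$. Hence $f_{\chi+s}(\xi,u)\ne0$ for some $s\in S$.
Divisors of standard monomials are standard, so
$\sum_a\max_{s\in S}s_a<|S|\le2n$. It follows that $\chi+S\subset\cB$ for
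at least half of all $\chi\in\cB$. Each point lies in at most $2n$
translates of $S$, and the assertion follows.

We now choose the elements of $\cM$ one at a time. We keep a list of
irreducible closed subsets $Y\subset\bbC^{2n^2}$, each meeting $\cU$, which
covers the common zeros in $\cU$ of the $f_\chi$ chosen so far. Give $Y$
the weight $(8n^2)^{\dim Y}\deg Y$. When $\chi$ is chosen, each $Y$ on
which $f_\chi$ is not identically zero is replaced by those components of
$Y\cap\{f_\chi=0\}$ that meet $\cU$. Since $\deg f_\chi\le4n^2$, this at
least halves the weight coming from $Y$. For a given $Y$ this happens for
at least a fraction $1/(4n)$ of all $\chi$. So some $\chi$ multiplies the
total weight by at most $1-1/(8n)$. We start from the single set
$\bbC^{2n^2}$, of weight $(8n^2)^{2n^2}$. After $O(n^3\log n)$ steps the
total weight is less than $1$, and the list is empty.
\end{proof}

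\subsection*{Proof of Proposition~\ref{prop.small}}
Put $y_i=(y_{i1},\dots,y_{in})=(c_{i1},\dots,c_{i,n-1},x_i)$. Consider the
nonconstant polynomials among
\[ V_{\chi,k}=e_k(y_1^\chi,\dots,y_n^\chi),\qquad\chi\in\cM,\quad1\le k\le n. \]
They are homogeneous and symmetric, and their number and degrees are as
required. Suppose that they do not form a key system. Then there is a
sequence of points $(p,v)$, at which no $y_{ia}$ vanishes, such that
\[ \max_{i,a}|\dot y_{ia}/y_{ia}|=1,\qquad
|\dot V_{\chi,k}|\le\varepsilon|V_{\chi,k}|,\qquad\varepsilon\to0 . \]
Pass to a subsequence along which each $\dot y_{ia}/y_{ia}$ has a limit
$u_{ia}$, and each Laurent monomial in the $y_{ia}$ has a limit in
$\bbC\cup\{\infty\}$.

Let $\Gamma$ be the group of these Laurent monomials modulo those with
limit $1$. It is finitely generated. Taking limits embeds its torsion
subgroup in $\bbC^*$, so that subgroup is cyclic. Hence there is an
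injective homomorphism $\Gamma\to\bbC^*$. Let $\xi_{ia}$ be the image of
$y_{ia}$. Since $c_{i1}=P'(x_i)\ne0$, the coordinates of $p$ are distinct.
Lemma~\ref{lem.sep} and \eqref{e.basic} give
$\max_{a<n}|c_{ja}/c_{ia}-1|\ge2^{-n}n^{-(n+1)}$ for $j\ne i$. So the
points $\xi_i$ are distinct, and $(\xi,u)\in\cU$.

Fix $\chi\in\cM$ and an index $i$. Put $z_j=y_j^\chi$ and
$r_j=\lim z_j/z_i$. Apply \eqref{e.prod} to $\prod_j(s+z_j)$ at $s=tz_i$,
where $t\in\bbC$ differs from all the $-r_j$. Dividing by the product, we
find that $\sum_j\dot z_j/(tz_i+z_j)\to0$. Thus
\[ \sum_j\frac{r_j}{t+r_j}\,\langle\chi,u_j\rangle=0 , \]
where the fraction is read as $1$ if $r_j=\infty$. The residue at $t=-1$
shows that the sum of $\langle\chi,u_j\rangle$ over all $j$ with $r_j=1$ is
zero. These are exactly the $j$ with $\xi_j^\chi=\xi_i^\chi$. As $i$ was
arbitrary, $f_\chi(\xi,u)=0$. This holds for all $\chi\in\cM$, contrary to
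Lemma~\ref{lem.test}.\qed

\subsection*{Proof of Proposition~\ref{prop.noether}}
Identify integer linear forms with vectors $m\in\bbZ^K$. For a subgroup
$L\subset\bbZ^K$ put $\vartheta_L(t)=\sum_{m\in L}\exp(-\pi|m|^2/t^2)$.
The discrete Gaussian distribution of width $t$ gives $m$ the probability
$\exp(-\pi|m|^2/t^2)/\vartheta_{\bbZ}(t)^K$. Its coordinates are
independent. Poisson summation and comparison with an integral give
$t\le\vartheta_{\bbZ}(t)\le t+1$.

Put $A=64d^2K\Delta^{2/d}$ and $s=6A^2$. For an irreducible cone
$Y\ne\{0\}$, let $\rho(Y)$ and $\rho'(Y)$ be the probabilities that a random
form of width $s$, respectively $A$, vanishes on $Y$. We claim that
\begin{equation}\label{e.rho}
(A+1)\rho(Y)\le\rho'(Y)\le A^{-\dim Y}.
\end{equation}
On the space of forms vanishing on $Y$, at least $\dim Y$ of the
coordinates are determined by the others. Each coordinate takes any given
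value with probability at most $1/A$. This gives the second inequality.
For the first, let $L$ be the lattice of integer forms vanishing on $Y$,
of rank $l\le K-1$. By Poisson summation,
$t^{-l}\vartheta_L(t)=\vartheta_{L^*}(1/t)/\det L$ is nonincreasing in $t$.
Since $A\ge K$, it follows that
\[ \frac{\rho'(Y)}{\rho(Y)}\ge\Bigl(\frac As\Bigr)^{K-1}\frac{s^K}{(A+1)^K}
\ge\frac{s}{eA}\ge A+1 . \]

Choose independent forms $m_1,\dots,m_d$ of width $s$. Let $\Theta_j$ be
the common zero set of $m_1,\dots,m_j$ on $\Theta$; it has at most $\Delta$
components. If $\Theta_d\ne\{0\}$, then for some $0\le j<d$ the form
$m_{j+1}$ vanishes on a component $Y$ of $\Theta_j$ of dimension $d-j$. Put
$\eta=A^{-d/2}$, and call $Y$ \emph{rich} if $\rho(Y)>\eta$. The
probability that the above happens with a $Y$ which is not rich is at most
$d\Delta\eta$.

We now bound the probability that a rich component occurs at all. Say that
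a sequence of forms $l_1,\dots,l_j$ \emph{reaches} $Y_j$ if there is a
chain $Y_0\supset\dots\supset Y_j$ in which $Y_0$ is a component of
$\Theta$, the form $l_i$ does not vanish on $Y_{i-1}$, and $Y_i$ is a
component of $Y_{i-1}\cap\ker l_i$. By B\'ezout's inequality, a given
sequence reaches at most $\Delta$ cones.

Let $Y\subset\Theta$ be a rich irreducible cone of dimension $d-j\ge1$, and
put $k=\lceil d/2\rceil$. By \eqref{e.rho}, $\dim Y<d/2$, so $j\ge k$. Take
further independent forms $m'_1,\dots,m'_k$ of width $A$, and consider the
events
\begin{itemize}
\item[$E_Y$:] $Y$ is a component of $\Theta_j$;
\item[$F_Y$:] $m'_1,\dots,m'_k$ reaches some cone containing $Y$;
\item[$G_Y$:] $m'_1,\dots,m'_k,m_1,\dots,m_{j-k}$ reaches $Y$.
\end{itemize}
Suppose that $i<k$ and that $m'_1,\dots,m'_i$ has reached $Y_i\supset Y$.
Then $\dim Y_i>d/2$. By \eqref{e.rho}, the next form vanishes on $Y$ but
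not on $Y_i$ with probability at least $\rho'(Y)-\eta\ge A\rho(Y)$. Hence
$\Pr(F_Y)\ge(A\rho(Y))^k$.

Suppose that $E_Y$ and $F_Y$ both occur. On any irreducible cone in
$\Theta$ which strictly contains $Y$, one of $m_1,\dots,m_j$ does not
vanish. So the chain given by $F_Y$ can be continued down to $Y$ using
$j-k$ distinct forms among $m_1,\dots,m_j$. The remaining $k$ of these
forms vanish on $Y$. There are at most $d^d$ choices for the ordered list
of forms used. By independence and symmetry,
\[ \Pr(E_Y)\Pr(F_Y)\le d^d\Pr(G_Y)\rho(Y)^k,\qquad\text{so}\qquad
\Pr(E_Y)\le d^d\eta\Pr(G_Y). \]
Only countably many $Y$ can occur, and for fixed $j$ we have
$\sum_Y\Pr(G_Y)\le\Delta$. Summing over $Y$ and $j$, we conclude that
\[ \Pr(\Theta_d\ne\{0\})\le(d+d^{d+1})\Delta\eta
\le\frac{2d^{d+1}}{(8d)^d}\le\frac14 . \]

Finally, let $B=\lceil4dKs\rceil=O(d^5K^3\Delta^{4/d})$. A given
coefficient exceeds $B$ in modulus with probability at most
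$(2/s)\int_B^\infty\exp(-\pi t^2/s^2)\,dt\le2s/(\pi B)$. So some
coefficient of some $m_j$ does so with probability at most $1/(2\pi)$. With
positive probability, then, the forms $m_j$ have both required
properties.\qed

\section{The best constant}

It remains to prove Theorem~\ref{thm.main}(c). For a family $\cF$ of
nonconstant homogeneous symmetric polynomials, put
\[ \kappa(\cF)=\max_{W\in\cF}\frac1{\deg W}\Bigl|\frac{\dot W}{W}\Bigr| . \]

\subsection*{The lower bound}
Let $\cF$ be a key system. Fix general $x_1,\dots,x_{n-1}$, let $x_n\to0$,
and take
\[ v=(x_1,\dots,x_{n-1},-(2n-1)x_n). \]
Suppose $W\in\cF$ has degree $d$ and vanishes to order $r$ along $x_n=0$.
By Euler's formula, $\dot W/W\to(d-r)-(2n-1)r=d-2nr$. By symmetry $e_n^r$
divides $W$, so $0\le nr\le d$ and $|d-2nr|\le d$. Thus
$\lim\kappa(\cF)\le1$, while $|\dot x_n/x_n|=2n-1$. The normalized constant
is therefore at least $2n-1$.

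\subsection*{Reduction to two estimates}
From now on we number the coordinates of $p$ so that
$|x_1|\ge\dots\ge|x_n|$. We treat two cases together. In the \emph{integer
case} all families are to be over $\bbZ$ and of degrees at most $2n(n-1)$.
In the \emph{Gaussian case} they are to be over $\bbZ[\sqrt{-1}]$ and of
degrees at most $n(n-1)$. Inequalities are asserted at points where all
members of the family are nonzero.

\begin{prop}\label{prop.near}
There are $\delta>0$ and a finite family $\cF$ such that
$|\dot x_n/x_n|\le(2n-1)\kappa(\cF)$ whenever $|x_n|<\delta|x_{n-1}|$.
\end{prop}

\begin{prop}\label{prop.far}
For every $\delta>0$ there is a finite family $\cF'$ such that
$|\dot x_i/x_i|\le(2n-2)\kappa(\cF')$ for all $i<n$, and also for $i=n$ if
$|x_n|\ge\delta|x_{n-1}|$.
\end{prop}

\begin{reduction}
\emph{These propositions imply the existence statements in
Theorem~\ref{thm.main}(c).}

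\smallskip
Take $\delta$ and $\cF$ from the first proposition, and $\cF'$ from the
second for this $\delta$. Then $\cF\cup\cF'$ is a key system with
normalized constant at most $2n-1$.\qed
\end{reduction}

\subsection*{Proof of Proposition~\ref{prop.near}}
Put $\psi=(\psi_2,\dots,\psi_n)$, where
$\psi_j=e_{n-j}e_n^{j-1}/e_{n-1}^j$, and put $y=e_n/(x_ne_{n-1})$. In terms
of $z_i=1/x_i$, we have $\psi_j=e_j(z)/e_1(z)^j$ and $y=z_n/e_1(z)$. Hence
$\psi=O(\delta)$ and $y=1+O(\delta)$ in the region under consideration, and
\[ y^n-y^{n-1}+\psi_2y^{n-2}-\dots+(-1)^n\psi_n=0 . \]
By the implicit function theorem, for small $\delta$ we have
$y=\exp h(\psi)$, where $h$ is a convergent power series with real
coefficients. Thus
\[ \frac{\dot x_n}{x_n}=\frac{\dot e_n}{e_n}-\omega,\qquad\text{where}\quad
\omega=\frac{\dot e_{n-1}}{e_{n-1}}+\dot h . \]
We include $e_n$ and $e_{n-1}$ in $\cF$. It then suffices to arrange that
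$|\omega|\le(n-1)\kappa(\cF)$. Multiplying $v$ by a scalar of modulus $1$,
we may assume that $\omega\ge0$.

The other members of $\cF$ will have the form $W=e_{n-1}^rg(\psi)$, of
degree $r(n-1)$. We shall ensure that at each $(p,v)$ one of them satisfies
\begin{equation}\label{e.g}
\Re(\dot g/g)\ge r\Re\dot h .
\end{equation}
This is enough, since it gives
$(n-1)\kappa(\cF)\ge r^{-1}\Re(\dot W/W)\ge\Re\omega=|\omega|$. Below, $T$
is a large even integer, and $\delta$ is chosen small after $T$.

In the Gaussian case take $r=n$ and $g=1+\lambda\psi_j$, where
$2\le j\le n$ and $\lambda\in\{\pm T,\pm T\sqrt{-1}\}$. Put
$\sigma=\max_j|\dot\psi_j|$. Then $|\dot h|\le C\sigma$, with $C$
independent of $T$. For suitable $j$ and $\lambda$ we have
$|\lambda\dot\psi_j|=T\sigma$ and
$\Re(\lambda\dot\psi_j)\ge T\sigma/\sqrt2$. For small $\delta$ this gives
$\Re(\dot g/g)\ge T\sigma/2$, and \eqref{e.g} follows if $T\ge2nC$.

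In the integer case take $r=2n$, and let $g$ run over
\[ 1\pm Tq+\tfrac12T^2q^2\quad(q=\psi_j),\qquad\qquad
1\pm Tq\quad(q=\psi_j\psi_l). \]
In both cases $\log g\mp Tq$ is a real power series in $\psi$ with no terms
of degree less than $3$. Let $\sigma$ now be the maximum of $|\Re\dot q|$
over all these $q$. We claim that a convergent real power series $f(\psi)$
satisfies, near $\psi=0$,
\begin{equation}\label{e.real}
|\Re\dot f|\le C_f\,\sigma ,
\end{equation}
and that $C_f$ may be replaced by $C_f|\psi|$ if $f$ has no terms of degree
less than $3$.

To see this, put $\alpha=\Im\psi$ and $\beta=\Im\dot\psi$. Expanding the
real part of the derivative of $\psi_j\psi_l$, we get
$|\alpha_j\beta_l+\alpha_l\beta_j|\le3\sigma$ for $|\psi|\le1$. Since
$\sum_{j,l}(\alpha_j\beta_l+\alpha_l\beta_j)^2\ge2|\alpha|^2|\beta|^2$, it
follows that $|\alpha||\beta|\le3n\sigma$. Now
\[ \Re\dot f=\sum_j\bigl(\Re f_j\,\Re\dot\psi_j-\beta_j\Im f_j\bigr),
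\qquad f_j=\partial f/\partial\psi_j . \]
As $f_j$ is real at $\Re\psi$, we can bound $|\Im f_j|$ by $|\alpha|$ times
the maximum of the gradient of $f_j$ on the ball of radius $|\psi|$. Both
parts of the claim follow.

Choose $q$ and the sign so that $\pm\Re\dot q=\sigma$. By the second part
of the claim, $\Re(\dot g/g)\ge T\sigma/2$ for small $\delta$. By
\eqref{e.real} applied to $h$, the inequality \eqref{e.g} holds if
$T\ge4nC_h$.\qed

\subsection*{Proof of Proposition~\ref{prop.far}}
For $0\le a<b<c\le n$ put
\[ A=e_b^{c-a},\qquad B=e_a^{c-b}e_c^{b-a},\qquad\phi=A/B . \]
Both $A$ and $B$ have degree $b(c-a)\le n(n-1)$. Enumerate the field
$\bbQ(\sqrt{-1})$. Let $\cF_\nu$ consist of the system of
Theorem~\ref{thm.main}(a) together with the following polynomials, for all
$a,b,c$ and for the first $\nu$ elements $\lambda$ of the field:
\[ A-\lambda B\quad\text{(Gaussian case)},\qquad
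(A-\lambda B)(A-\bar\lambda B)\quad\text{(integer case)}. \]
Denominators are cleared. We show that $\cF_\nu$ works for large $\nu$.

Suppose not. For each $\nu$ choose a point $(p,v)$ where the assertion
fails. By Theorem~\ref{thm.explicit}, $\kappa(\cF_\nu)\ne0$ there, so we may
scale $v$ to make $\kappa(\cF_\nu)=1$. By the same theorem,
\begin{equation}\label{e.lip}
|\dot x_i|\le C|x_i|,\qquad|\dot x_i-\dot x_j|\le C|x_i-x_j| ,
\end{equation}
with $C$ independent of $\nu$. Pass to a subsequence along which the
offending index is fixed, each $\dot x_i/x_i$ has a limit $u_i$, and each
$x_i/x_j$ has a limit in $\bbC\cup\{\infty\}$. Put $i$ and $j$ in the same
block if the last limit is finite and nonzero. The blocks are intervals.
Let $\{a+1,\dots,c\}$ be the block of the offending index. By hypothesis it
is not $\{n\}$.

For $i$ in this block put $z_i=\lim x_i/x_c\in\bbC^*$. Let
$S_k=u_1+\dots+u_k$, and let $\partial=\sum_{a<i\le c}u_iz_i\,\partial/\partial z_i$,
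a tangent vector at $z$. For $b=a+r$ with $0\le r\le c-a$, retaining the
dominant monomials of $e_b$ gives
\begin{equation}\label{e.lim}
\frac{e_b}{x_1\cdots x_ax_c^{r}}\to e_r(z),\qquad
\frac{\dot e_b}{x_1\cdots x_ax_c^{r}}\to S_ae_r(z)+\partial e_r .
\end{equation}
In particular $\dot e_a/e_a\to S_a$ and $\dot e_c/e_c\to S_c$, so
$|S_a|\le a$ and $|S_c|\le c$. Put $u=(S_c-S_a)/(c-a)$. We claim that
\begin{equation}\label{e.euler}
\partial e_r=r\,u\,e_r(z)\qquad(1\le r\le c-a).
\end{equation}

This is clear for $r=c-a$. If $e_r(z)=0$, it follows from \eqref{e.lim} and
$|\dot e_b|\le b|e_b|$. In the remaining case $\phi$ has a limit
$\phi_0\in\bbC^*$. Note that $|\dot B/B|\le\deg B$. So for each fixed
$\lambda\in\bbQ(\sqrt{-1})$, the quantity
\[ \frac{\dot\phi}{\phi-\lambda}\quad\text{(Gaussian case)},\qquad
\frac{\dot\phi}2\Bigl(\frac1{\phi-\lambda}+\frac1{\phi-\bar\lambda}\Bigr)
\quad\text{(integer case)} \]
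eventually has modulus at most $2\deg B$. Take $\lambda\ne\phi_0$ close to
$\phi_0$, and real if $\phi_0$ is real. This makes the limit of the
coefficient of $\dot\phi$ as large as we like. Hence $\dot\phi\to0$. But by
\eqref{e.lim},
\[ \dot\phi/\phi\to(c-a)\,\partial e_r/e_r(z)-r(S_c-S_a), \]
and \eqref{e.euler} follows.

By \eqref{e.euler} and Euler's formula, the vector with coordinates
$w_i=(u_i-u)z_i$ annihilates every $e_r$ at $z$. Therefore
$\sum_iw_i/(t-z_i)=0$ identically in $t$. By \eqref{e.lip}, $w_i=w_j$
whenever $z_i=z_j$. Taking residues, we see that all $w_i$ vanish. Thus,
throughout the block,
\[ |u_i|=|u|\le\frac{c+a}{c-a} . \]
If $c-a=1$, then $c\le n-1$ and the right side is at most $2n-3$. If
$c-a\ge2$, it is at most $n-1\le2n-3$. But $|u_i|\ge2n-2$ for the offending
index. This contradiction proves Proposition~\ref{prop.far} and completes
the proof of Theorem~\ref{thm.main}.\qed

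\begin{remark}\label{rem.two}
For $n=2$ the system $e_1$, $e_2$, $(x_1-x_2)^2$ attains all three bounds.
Write $\dot x_1/x_1=b+u$, $\dot x_2/x_2=b-u$ and $z=(x_1-x_2)/(x_1+x_2)$.
The three logarithmic differentials, divided by the degrees, are $b+uz$,
$b$ and $b+u/z$. If $\kappa$ is the largest of their moduli, then
$|u|\le\max(|uz|,|u/z|)\le2\kappa$, and so $|b\pm u|\le3\kappa$.
\end{remark}

\end{document}
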